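\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{\mathbb{B}_R}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
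\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Local KMS states and the critical Coulomb coupling]{Classification of local KMS states for focusing nonlinear Schr\"odinger equations and the critical Coulomb coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the local Kubo--Martin--Schwinger (KMS) states of nonlinear Schr\"odinger and Hartree equations on $\T^d$, $d=1,2,3$. Ammari, Rout and Sohinger identified these states with local Gibbs measures, assuming that they have a density in $\mathbb{D}^{1,2}\cap L^4$ with respect to the free field. First, we remove this assumption, including absolute continuity itself, for every polynomial interaction. Secondly, for Hartree potentials of order $\beta>d/2$, we show that one need not even require the nonlinearity to take values in $H^{-1}$, and we prove that the threshold $d/2$ is sharp. Thirdly, we determine when local KMS states exist. For the focusing Coulomb interaction on $\T^3$, we compute the critical coupling for normalizability of the local Gibbs measure and show that normalizability fails at the critical value. This answers a question of Oh, Sosoe and Tolomeo in the setting of the Wick-ordered mass cut-off.
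\end{abstract}
\maketitle

\section{Introduction}

Gibbs measures are the natural candidates for the thermal equilibria of a Hamiltonian PDE. Since the work of Bourgain \cite{Bou94,Bou97} they have also been a basic tool for constructing flows at low regularity. Whether they are the only equilibria is a separate question. For focusing equations it must be asked locally in the mass, and it was studied in this form by Ammari, Rout and Sohinger \cite{ARS24}. They proved that a local equilibrium state is a local Gibbs measure, provided that it has a sufficiently regular and integrable density with respect to the Gaussian free field. This leaves open the existence of rough or singular equilibria. It also leaves open what happens when the Gibbs measure cannot be normalized.

\medskip
In this paper, we address both questions for the equation
\begin{equation}\label{NLS}
\ii\partial_t u+(\Delta-1)u=-\nabla h^I(u)
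\end{equation}
on $\T^d$, $d=1,2,3$. The main examples are the nonlinear Schr\"odinger (NLS) equation, where $\nabla h^I=|u|^{r-1}u$, and the Hartree equation, where $\nabla h^I=(V*|u|^2)u$. Both are Wick ordered when $d\geq2$. We first recall what is known about Gibbs measures and KMS states.

\subsection{Gibbs measures}
Let $\mu_0$ be the free field and $\M$ the (renormalized) mass. Following Lebowitz, Rose and Speer \cite{LRS88}, one considers the \emph{local Gibbs measure}
\begin{equation}\label{Gibbs}
\frac1{z_R}\,\ee^{h^I}\one_{\{|\M|<R\}}\,d\mu_0\,,\qquad z_R:=\int_{\{|\M|<R\}}\ee^{h^I}d\mu_0\,.
\end{equation}
For the NLS on $\T$, the range in which $z_R<\infty$ is known from \cite{LRS88,Bou94,OST22}. For the focusing cubic NLS on $\T^2$ the construction fails \cite{BS96,OSeT24}. For Hartree potentials with $|\wh V(k)|\lesssim\langle k\rangle^{-\beta}$, Bourgain \cite{Bou97} proved that $z_R<\infty$ if $d=2$, $\beta>0$ or $d=3$, $\beta>2$. This is the range considered in \cite{ARS24} when $d\geq 2$.

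Oh, Okamoto and Tolomeo \cite{OOT20} showed that the Coulomb exponent $\beta=2$ is critical when $d=3$. The focusing measure is not normalizable for $1<\beta<2$. For $\beta=2$ it is normalizable at small coupling, but not at large coupling. In the introduction of \cite{OST22}, Oh, Sosoe and Tolomeo ask for the threshold value of the coupling and for the behaviour at the threshold. To our knowledge these questions have remained open; see the recent account in \cite{Lu26}. A sharp transition for a different model, the grand canonical $\Phi^3_2$ measure, was found in \cite{BSS25}.

\subsection{The Kubo--Martin--Schwinger (KMS) condition}
The classical KMS condition of Gallavotti and Verboven \cite{GV75} singles out the equilibria of a Hamiltonian vector field $X$ through the identity
\[
\int\{F,G\}\,d\mu=\int\langle\nabla F,X\rangle\,G\,d\mu\,.
\]
Ammari and Sohinger \cite{AS21} used it to characterize the Gibbs measures of defocusing PDEs among measures with a Malliavin differentiable density. For one-dimensional Bose gases it was derived from the quantum KMS condition in \cite{AFPR26}. In the local version, $G$ is supported in $\{|\M|<R\}$. The main theorem of \cite{ARS24} states that a local KMS state with a density in $\mathbb{D}^{1,2}(\mu_0)\cap L^4(\mu_0)$ is proportional to \eqref{Gibbs} on $\{|\M|<R\}$.

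The KMS condition is an integration by parts formula. The link between such formulas and conditional measures is classical for lattice systems \cite{AKR97}; see \cite{BDV26} for fields on the line. It is also known that a perturbation of the Gaussian logarithmic derivative forces absolute continuity if its Cameron--Martin norm is suitably integrable; see \cite{Shi87,BR95,BKS21} and the references there. The KMS condition supplies no such integrability.

\medskip
Our main results are Theorems \ref{thm_main}, \ref{thm_weak}, \ref{thm_exist} and \ref{thm_Coulomb}. Theorem \ref{thm_main} shows that every local KMS state is locally Gibbs. Theorem \ref{thm_weak} gives the sharp condition on $\beta$ under which this stays true when the nonlinearity is only defined one Fourier coefficient at a time. Theorem \ref{thm_exist} shows that nontrivial local KMS states exist exactly when $z_R<\infty$. Theorem \ref{thm_Coulomb} decides when this happens in the Coulomb case.

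\section{Setting and results}
\subsection{General setting}
\subsection*{Notation}
Let $\T^d=\R^d/\Z^d$, $A=1-\Delta$, $e_k=\ee^{2\pi\ii k\cdot x}$ and $\lambda_k=\langle k\rangle^2=1+4\pi^2|k|^2$. We write $\|\cdot\|_p$ for $L^p$ norms, $\|f\|_{H^s}=\|A^{s/2}f\|_2$ and $(f,g)=\Real\int f\bar g$. Let $P_n$ be the projection onto $E_n=\mathrm{span}_{\mathbb C}\{e_k:|k|\leq n\}$, and put $u_n=P_nu$ and $E=\bigcup_nE_n$. Gradients, divergences and traces on $E_n$ refer to the real inner product $(\cdot,\cdot)$, and $\partial_w$ is the derivative in the direction $w$. A function on $E_n$ is also viewed as a function of $u$ through $u_n$. We often use the product estimate
\begin{equation}\label{product}
\Bigl|\int f_1f_2f_3\Bigr|\lesssim\prod_{i=1}^3\|f_i\|_{H^{s_i}}\qquad\text{if }s_1+s_2+s_3>\tfrac d2\ \text{ and }\ s_i+s_j\geq0\text{ for }i\neq j\,.
\end{equation}

\subsection*{Gaussian measure and renormalized mass}
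The phase space is $H^{-1}$, which contains those used in \cite{ARS24}. The measure $\mu_0$ is the law of $\sum_k\lambda_k^{-1/2}g_ke_k$, where the real and imaginary parts of the $g_k$ are independent $N(0,1)$ variables. Thus formally $d\mu_0\propto\ee^{-\frac12(u,Au)}du$. Let $\gamma_n$ be the law of $u_n$. Put $\sigma_n=0$ if $d=1$ and $\sigma_n=\sum_{|k|\leq n}2/\lambda_k$ if $d=2,3$. We define
\[
\rho_n=|u_n|^2-\sigma_n\,,\qquad\M_n=\int\rho_n\,dx\,,\qquad\M=\lim_n\M_n\,,\qquad\B=\{u:|\M(u)|<R\}\,,
\]
with $\M(u)=\infty$ when the sequence does not converge. By Lemma \ref{lem_mass}, $\M$ is finite $\mu_0$-almost surely and $\mu_0(\B)>0$. Throughout, $R>0$ is fixed and arbitrary.

\subsection*{Nonlinear Hamiltonian structure}
\begin{assumption}\label{ass_poly}
There are $m\geq2$ and real polynomials $h_n^I$ on $E_n$ of degree at most $m$ such that $h^I_n\to h^I$ in $L^2(\mu_0)$. We write $b_n=\nabla h^I_n$.
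\end{assumption}
By Lemma \ref{lem_Gauss} (ii), $b_n$ then converges in $L^2(\mu_0;H^{-1})$. Its limit is the Malliavin derivative $\nabla h^I$.

\begin{example}\label{ex}
The following interactions satisfy Assumption \ref{ass_poly}.
\begin{itemize}
\item[(i)] The NLS on $\T$, with $h_n^I=\frac1{r+1}\int|u_n|^{r+1}$ and $r\geq3$ odd.
\item[(ii)] The cubic NLS on $\T^2$, with $h^I_n=\frac\kappa4\int(|u_n|^4-4\sigma_n|u_n|^2+2\sigma_n^2)$.
\item[(iii)] The Hartree equation, where $\wh V$ is real and even, and
\begin{equation}\label{V}
|\wh V(k)|\lesssim\langle k\rangle^{-\beta}\,,\qquad\beta\geq0\,,\quad\beta>d-2\,.
\end{equation}
Put $Q(f,g)=\int(V*f)g$, $Q(f)=Q(f,f)$ and $W_n=V*\rho_n$. Then
\[
h_n^I=\tfrac14Q(\rho_n)-\tfrac14\textstyle\int Q(\rho_n)\,d\mu_0\,,\qquad b_n=P_n(W_nu_n)\,.
\]
\end{itemize}
Cases (i) and (ii) are classical, and (iii) is checked in Lemma \ref{lem_Wick}. Up to additive constants, this list contains all interactions of \cite{ARS24}.
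\end{example}
In the Hartree case we have the exact expansion
\begin{equation}\label{expansion}
h_n^I(u+\Theta)=h^I_n(u)+(b_n(u),\Theta)+\frac12\int W_n(u)|\Theta|^2+\frac14Q\bigl(2\Real(\bar u_n\Theta)+|\Theta|^2\bigr)\,,\qquad\Theta\in E_n\,.
\end{equation}

\subsection*{Rigorous formulation of the local KMS condition}
A function is \emph{cylindrical} if it belongs to $\mathscr C_c^\infty(E_n)$ for some $n$. A \emph{local test function} is a product $G=\chi(\M)g$ with $g$ cylindrical and $\chi\in\mathscr C_c^\infty(-R,R)$. Its gradient is $\nabla G=\chi(\M)\nabla g+2\chi'(\M)gu$. As in \cite{ARS24}, $\{F,G\}=(\nabla F,-\ii\nabla G)$.

\begin{definition}\label{def_KMS}
A Borel probability measure $\mu$ on $H^{-1}$ is a \emph{weak local KMS state} if the following hold.
\begin{itemize}
\item[(a)] Each Fourier coefficient of $b_n$ converges in $\mu$-measure on $\B$. The limits define a formal Fourier series $b(u)$.
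\item[(b)] For all cylindrical $F$ and all local test functions $G$,
\begin{equation}\label{KMS}
\int\{F,G\}\,d\mu=\int(\nabla F,-\ii Au+\ii b)\,G\,d\mu\,,
\end{equation}
the integrals being absolutely convergent.
\end{itemize}
It is a \emph{local KMS state} if in addition
\begin{itemize}
\item[(c)] $b(u)\in H^{-1}$ for $\mu$-almost every $u\in\B$.
\end{itemize}
We say that $\mu$ is \emph{locally Gibbs} if $\one_{\B}\,d\mu=c\,\one_{\B}\ee^{h^I}d\mu_0$ for some $c\geq0$.
\end{definition}

Conditions (a) and (c) only say that the nonlinearity is defined and takes values in the phase space, as it does in \cite{ARS24}. If $\mu\ll\mu_0$, they hold automatically with $b=\nabla h^I$. Our test functions form a subclass of those in \cite{ARS24}. Hence every measure covered by the main theorem of \cite{ARS24} is a local KMS state in the above sense.

\subsection{Main results}

\begin{theorem}[All local KMS states are locally Gibbs]\label{thm_main}
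Under Assumption \ref{ass_poly}, every local KMS state is locally Gibbs. Thus a weak local KMS state is locally Gibbs if and only if it satisfies \textup{(c)}.
\end{theorem}

It remains to ask whether (c) follows from (a) and (b). For the Hartree equation the answer changes at the exponent where $V$ enters $L^2$.

\begin{theorem}[Weak local KMS states]\label{thm_weak}
Consider the Hartree interaction with \eqref{V}.
\begin{itemize}
\item[(i)] If $\beta>d/2$, every weak local KMS state is locally Gibbs.
\item[(ii)] Let $\wh V=\kappa\langle k\rangle^{-\beta}$ with $\beta\leq d/2$ and $\kappa\neq0$. If $d=3$, assume that $\kappa<0$. Then there is a weak local KMS state which is carried by $\B$ and is singular with respect to $\mu_0$.
\end{itemize}
\end{theorem}

Part (i) includes the Coulomb case on $\T^3$, and part (ii) includes the focusing cubic NLS on $\T$. We now turn to existence.

\begin{theorem}[Existence of local KMS states]\label{thm_exist}
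Let $h^I$ be as in Example \ref{ex}, with $\kappa>0$ in \textup{(ii)} and $\wh V\geq0$ in \textup{(iii)}. Then a probability measure is a local KMS state if and only if it is locally Gibbs. In particular, a local KMS state with $\mu(\B)>0$ exists if and only if $z_R<\infty$.
\end{theorem}

Let $C_*$ be the best constant in the inequality
\begin{equation}\label{GN}
\mathcal D(f):=\iint_{\R^3\times\R^3}\frac{|f(x)|^2|f(y)|^2}{4\pi|x-y|}\,dx\,dy\leq C_*\|f\|_2^3\,\|\nabla f\|_2\,.
\end{equation}

\begin{theorem}[The critical Coulomb coupling]\label{thm_Coulomb}
Let $d=3$ and $\wh V=\kappa\langle k\rangle^{-2}$ with $\kappa>0$. For every $R>0$,
\[
z_R<\infty\quad\Longleftrightarrow\quad\kappa<\kappa_*:=\frac{8\pi}{\sqrt3\,C_*}\,.
\]
\end{theorem}

The behaviour at the threshold is opposite to that of the quintic NLS on $\T$, whose measure is normalizable at the critical mass \cite{OST22}.

\begin{corollary}[Phase diagram]\label{cor}
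A local KMS state with $\mu(\B)>0$ exists
\begin{itemize}
\item[(i)] for the NLS on $\T$, if and only if $r=3$, or $r=5$ and $R\leq\sqrt3\,\pi/2$;
\item[(ii)] for the cubic NLS on $\T^2$, for no $\kappa>0$ and no $R>0$;
\item[(iii)] for $\wh V=\kappa\langle k\rangle^{-\beta}$ with $\kappa>0$ and $\beta$ as in \eqref{V}, if and only if $d\leq2$, or $\beta>2$, or $\beta=2$ and $\kappa<\kappa_*$.
\end{itemize}
\end{corollary}

\begin{remark}
Let us comment on the scope of these results.
\begin{itemize}
\item[(i)] The proof of Theorem \ref{thm_main} also works with $\M$ and $\M_n$ replaced by $0$. It then shows that a global KMS state satisfying (a) and (c) is proportional to $\ee^{h^I}d\mu_0$. For polynomial interactions, this removes the assumption on the density in \cite{AS21}.
\item[(ii)] Some structure on $b$ is needed. Let $\theta:\R\to[-1,1]$ be smooth, odd and equal to $1$ on $[1,\infty)$. On $\R^{\N}$, take the product of the measures $(1+\frac12\theta(2^jx_j))\,N(0,1)(dx_j)$. By Borel--Cantelli, its logarithmic derivative almost surely differs from the Gaussian one in finitely many coordinates. By Kakutani's theorem it is nevertheless singular.
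\item[(iii)] For $d=3$, $\kappa>0$ and $1<\beta\leq3/2$, no local KMS state charges $\B$. We do not decide whether weak ones do.
\end{itemize}
\end{remark}

\subsection{Strategy of proofs}
The KMS condition determines the law of the low modes $x$ given the high modes. For Theorem \ref{thm_main}, we join $x$ to an independent Gaussian vector $y$ along the ellipse $x\cos\theta+y\sin\theta$, as in the Maurey--Pisier proof of Gaussian concentration \cite{Pis86}. On this ellipse the interaction is a trigonometric polynomial of bounded degree. A one-dimensional lemma then turns (c) into a bound which does not depend on the number of modes, and this gives absolute continuity. Kolmogorov's zero-one law identifies the density. It replaces the irreducibility theory of Dirichlet forms used in \cite{ARS24}.

For Theorem \ref{thm_weak} (i), a second order integration by parts bounds $\rho_n$ from below. The mass constraint turns this into a two-sided bound; the constraint plays a similar role in the moment estimates of \cite{Lu26} for the free Bose gas. For part (ii), we translate by a very weak stationary solution of \eqref{NLS}. It is built by cancelling low frequency errors with high frequency interactions, an idea used for the NLS by Christ \cite{Chr05}.

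For Theorem \ref{thm_Coulomb}, we tilt $\mu_0$ by a large chemical potential adapted to the size of the interaction. Gaussian isoperimetry for the tilted measure then gives the sharp upper bound. The lower bound uses a concentrated profile whose mass is offset by damped fluctuations, as in \cite{OOT20,OSeT24}. We choose the damping optimally and expand to second order.

\subsection{Structure of paper}
Section \ref{sec_cond} treats conditional measures. Theorem \ref{thm_main} is proved in Section \ref{sec_main}, and the two parts of Theorem \ref{thm_weak} in Sections \ref{sec_uncond} and \ref{sec_sing}. Section \ref{sec_exist} contains the proofs of Theorems \ref{thm_exist} and \ref{thm_Coulomb} and of Corollary \ref{cor}. Appendix \ref{app} collects Gaussian estimates.

\section{The local KMS condition and conditional measures}\label{sec_cond}

In terms of the divergence-free vector field $w=\ii\nabla F$, the identity \eqref{KMS} reads
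\begin{equation}\label{IBP}
\int\partial_wG\,d\mu=\int G\,(w,Au-b)\,d\mu\,.
\end{equation}
It only involves the restriction of $\mu$ to $\B$. There is nothing to prove when this restriction vanishes, so in Sections \ref{sec_cond}--\ref{sec_uncond} we assume that $\mu(\B)=1$. We fix an infinite set $\J\subset\N$ along which the convergence in (a) holds $\mu$-almost everywhere and $h_n^I\to h^I$ holds $\mu_0$-almost everywhere.

Given $n$, write $u=x+\eta$ with $x=u_n$. Let $\mu^\eta$ be the conditional law of $x$ given $\eta$. It is carried by
\[
D_\eta=\bigl\{x\in E_n:\bigl|\|x\|_2^2+\M(\eta)\bigr|<R\bigr\}\,.
\]
This is an open ball or shell in real dimension at least two, and so it is connected. We call $\eta+E_n$ a \emph{fibre}.

\begin{proposition}\label{prop_cond}
Let $\mu$ be a weak local KMS state and $n\in\N$. For almost every $\eta$, the limit
\[
U_\eta(x)=\lim_{j\in\J}\bigl[h_j^I(x+\eta)-h_j^I(\eta)\bigr]
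\]
exists in the space of polynomials on $E_n$ of degree at most $m$. Moreover $\nabla U_\eta=P_nb(\cdot+\eta)$, and
\begin{equation}\label{DLR}
d\mu^\eta=f_\eta\,d\gamma_n\,,\qquad f_\eta=Z_\eta^{-1}\one_{D_\eta}\ee^{U_\eta}\,,\qquad Z_\eta=\int_{D_\eta}\ee^{U_\eta}d\gamma_n\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $e\in E_n$ and $G_0=\chi(\M)\varphi(x)$ with $\varphi\in\mathscr C_c^\infty(E_n)$. Choose $F\in\mathscr C_c^\infty(E_n)$ with $\ii\nabla F=e$ near the support of $\varphi$. By (b), the function $\partial_eG_0-G_0(e,Au-b)$ is integrable. Apply \eqref{IBP} to $G=G_0g_1$, where $g_1$ is a smooth compactly supported function of $P_{n'}\eta$ and $n'>n$. This shows that the above function is orthogonal to all such $g_1$. Hence its conditional expectation given $\eta$ vanishes.

Now let $e$ run through a basis and $\varphi$ through a countable dense family. Let $\chi$ run through a sequence of functions equal to $1$ on intervals exhausting $(-R,R)$. For almost every $\eta$ we find that $(e,b)$ is locally $\mu^\eta$-integrable on $D_\eta$ and that
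\begin{equation}\label{distr}
\partial_e\mu^\eta=(e,b-Ax)\,\mu^\eta\qquad\text{as distributions on }D_\eta\,.
\end{equation}
A measure whose first derivatives are measures is absolutely continuous. Therefore the polynomials $P_nb_j(\cdot+\eta)$, $j\in\J$, converge on a set of positive Lebesgue measure. No nonzero polynomial vanishes on this set, so finitely many of its points determine a polynomial of degree at most $m$. Thus the coefficients converge, which gives $U_\eta$. By \eqref{distr}, the distribution $\ee^{\frac12(x,Ax)-U_\eta}\mu^\eta$ has zero gradient on the connected set $D_\eta$. This proves \eqref{DLR}.
\end{proof}

\begin{remark}\label{rem_converse}
Conversely, suppose that for all $n$ and almost all $\eta$ the measure $\mu^\eta$ has a smooth density on $D_\eta$ with logarithmic gradient $P_n(b-Au)$. Integration by parts on the fibres then gives \eqref{IBP}, provided that its right-hand side converges absolutely. This applies to locally Gibbs measures. Indeed, by Fubini's theorem and the argument just given, $h^I$ is a polynomial with gradient $P_n\nabla h^I$ on $\mu_0$-almost every fibre.
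\end{remark}

\begin{proposition}\label{prop_converse}
In Example \ref{ex} \textup{(i)}, and in Example \ref{ex} \textup{(iii)} with $\wh V\geq0$, every locally Gibbs probability measure is a local KMS state.
\end{proposition}

\begin{proof}
Let $\psi=\chi(\M)\varphi(u_n)$ be a local test function. Let $e\in\{e_k,\ii e_k\}$ with $|k|\leq n$, and put $\ell=(e,b-Au)$. By Remark \ref{rem_converse}, it suffices to show that $\psi\ell\in L^2(\mu)$. We have $\partial_e^2h^I\geq-C$ on $\B$. For the NLS this holds by convexity. For the Hartree equation, \eqref{expansion} gives $\partial_e^2h_j^I\geq\wh V(0)\M_j$. Thus $-\partial_e\ell\leq C$, while $\partial_e\psi$ is bounded. On each fibre,
\[
\int\psi^2\ell^2\,d\mu^\eta=-\int\bigl(\psi^2\partial_e\ell+2\psi\ell\,\partial_e\psi\bigr)\,d\mu^\eta\leq C+\frac12\int\psi^2\ell^2\,d\mu^\eta\,,
\]
with $C$ independent of $\eta$. We absorb the last term and integrate in $\eta$.
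\end{proof}

\section{Local KMS states are local Gibbs measures. Proof of Theorem \ref{thm_main}}\label{sec_main}

\subsection{A lemma on the circle}
For real trigonometric polynomials $p,q$ on $\R/2\pi\Z$ and $L\geq1$, put
\[
\Sigma=\bigl\{\theta:|p'(\theta)|\leq L\,,\ |q'(\theta)|\leq L\,,\ |q(\theta)|\leq R-1/L\bigr\}\,.
\]

\begin{lemma}\label{lem_circle}
Given $m$, $L\geq1$ and $\eps\in(0,1)$, there is $T$ with the following property. If $p,q$ have degree at most $m$ and $\|p'\|_\infty>T$, then
\[
\int_\Sigma\ee^p\,d\theta\leq\eps\int_{\{|q|<R\}}\ee^p\,d\theta\,.
\]
\end{lemma}

\begin{proof}
Every boundary point of $\Sigma$ is an isolated zero of one of six trigonometric polynomials of degree at most $m$. So $\Sigma$ is a union of at most $12m$ arcs. Let $J$ be one of them, of length $\ell>0$. For $N\geq1$, let $NJ$ be the concentric interval of length $N\ell$. If $f$ is a trigonometric polynomial of degree at most $m$, then
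\begin{equation}\label{Remez}
\sup_{NJ}|f|\leq C_mN^{2m}\sup_J|f|\,.
\end{equation}
This follows by Lagrange interpolation of $\ee^{\ii m\theta}f$, as a polynomial in $\ee^{\ii\theta}$, at $2m+1$ equally spaced points of the middle half of $J$.

Taking $f=p'$ and $N=2\pi/\ell$ gives $\ell\leq2\pi(C_mL/T)^{1/(2m)}$. Now fix $N=12m\ee/\eps$. For $T$ large we have $N\ell\leq2\pi$ and $C_mN^{2m+1}L\ell<1/L$. By \eqref{Remez} for $p'$ and $q'$, both $p$ and $q$ then oscillate by less than $1/L$ on $NJ$. Hence $NJ\subset\{|q|<R\}$ and $\int_J\ee^p\leq\frac{\ee}N\int_{NJ}\ee^p$. We conclude by summing over the arcs.
\end{proof}

\subsection{The infinite-dimensional argument}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A locally Gibbs measure satisfies (c), since it is absolutely continuous on $\B$. Conversely, let $\mu$ be a local KMS state.

\step{Step 1: Comparison with an independent Gaussian vector.}
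Fix $n$ and let $(u,y)$ have law $\mathbb P=\mu\otimes\gamma_n$. We claim that for each $\eps\in(0,1)$ there is $K$, independent of $n$, such that
\begin{equation}\label{tight}
\mathbb P\bigl(|U_\eta(x)-U_\eta(y)|>K\bigr)\leq2\eps\,.
\end{equation}
Put $x_\theta=x\cos\theta+y\sin\theta$ and $y_\theta=-x\sin\theta+y\cos\theta$. The functions
\[
p(\theta)=U_\eta(x_\theta)\,,\qquad q(\theta)=\|x_\theta\|_2^2+\M(\eta)
\]
are trigonometric polynomials of degree at most $m$. We have $p'(0)=(b(u),y)$, $q'(0)=2(u,y)$ and $q(0)=\M(u)$. Chebyshev's inequality in $y$ gives
\[
\mathbb P(0\notin\Sigma)\leq\int\min\Bigl\{1,\frac{\|b\|_{H^{-1}}^2+4\|u\|_{H^{-1}}^2}{L^2}\Bigr\}\,d\mu+\mu\bigl(|\M|>R-1/L\bigr)\,.
\]
By (c), we can fix $L$, independent of $n$, so that this is at most $\eps$.

Let $T$ be given by Lemma \ref{lem_circle} and let $\mathcal A=\{\|p'\|_\infty>T\}$. The rotation $(x,y)\mapsto(x_\theta,y_\theta)$ preserves $\gamma_n\otimes\gamma_n$. It translates $p$ and $q$ by $\theta$, so it also preserves $\mathcal A$. Using \eqref{DLR} and averaging over $\theta$, we obtain
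\begin{align*}
\mathbb P(\mathcal A,\ 0\in\Sigma\mid\eta)&=\frac1{2\pi Z_\eta}\iint\one_{\mathcal A}\int_\Sigma\ee^p\,d\theta\,d\gamma_n\,d\gamma_n\\
&\leq\frac\eps{2\pi Z_\eta}\iint\int_{\{|q|<R\}}\ee^p\,d\theta\,d\gamma_n\,d\gamma_n=\eps\,.
\end{align*}
Hence $\mathbb P(\mathcal A)\leq2\eps$. Since $U_\eta(y)-U_\eta(x)=p(\pi/2)-p(0)$, we get \eqref{tight} with $K=\pi T/2$.

\step{Step 2: Absolute continuity.}
By Lemma \ref{lem_mass} and Fatou's lemma, there is $a>0$ such that $\gamma_n(|\M_n|<R/2)\geq2a$ for all large $n$. Let $\mathcal S_n$ be the set of $u$ for which
\[
|\M(u)-\M_n(u)|<R/2\qquad\text{and}\qquad\gamma_n\bigl(y:|U_\eta(x)-U_\eta(y)|>K\bigr)\leq a\,.
\]
By \eqref{tight} and Markov's inequality, $\limsup_n\mu(\mathcal S_n^c)\leq2\eps/a$. For $u\in\mathcal S_n$, the first condition gives $D_\eta\supset\{|\M_n|<R/2\}$. The second then gives $Z_\eta\geq a\,\ee^{U_\eta(x)-K}$, that is, $f_\eta(x)\leq\ee^K/a$.

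Let $S$ be a Borel set depending on finitely many modes. Applying \eqref{DLR} and letting $n\to\infty$, we obtain
\[
\mu(S)\leq\frac{\ee^K}a\,\mu_0(S)+\frac{2\eps}a\,.
\]
This extends to all Borel sets by approximation with respect to $\mu+\mu_0$. Since $a$ does not depend on $\eps$, it follows that $\mu\ll\mu_0$.

\step{Step 3: Identification of the density.}
Let $\Psi=\arctan\bigl(\ee^{-h^I}\frac{d\mu}{d\mu_0}\bigr)$. On almost every fibre, $h^I-U_\eta$ is constant. By \eqref{DLR}, for each $n$ the function $\Psi$ therefore agrees $\mu_0$-almost everywhere on $\B$ with a function of $\eta$. Let $\mathcal T_n$ be the $\sigma$-algebra generated by $\eta=u-u_n$. Then
\[
\Psi\cdot\mu_0(\B\mid\mathcal T_n)=\E_{\mu_0}[\Psi\one_{\B}\mid\mathcal T_n]\qquad\text{$\mu_0$-almost everywhere on }\B\,.
\]
By backward martingale convergence and Kolmogorov's zero-one law, both conditional expectations converge to their means. Since $\mu_0(\B)>0$, the function $\Psi$ is almost everywhere constant on $\B$.
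\end{proof}

\section{Regularity of weak local KMS states. Proof of Theorem \ref{thm_weak} (i)}\label{sec_uncond}

By Theorem \ref{thm_main}, it suffices to prove (c). If $d=1$, then $|\wh\rho_n(k)|\leq R$ on $\B$. So $W_n$ is bounded in $L^2$, and $W_nu_n$ is bounded in $L^1\subset H^{-1}$. This gives (c). From now on $d=2,3$. By decreasing $\beta$, we may assume that $d/2<\beta<2$.

\step{Step 1: Consequences of the finite mass.}
The quantity $K_0=\sup_n|\M_n|$ is finite on $\B$. Since $\sigma_{n+1}-\sigma_n\leq C$, each shell $n<|l|\leq n+1$ contributes at most $C+2K_0$ to $\sum_l|\wh u(l)|^2$. Hence
\begin{equation}\label{shell}
\sup_j\sum_l\langle l-j\rangle^{-\alpha}|\wh u(l)|^2\lesssim_\alpha1+K_0\qquad(\alpha>1)\,.
\end{equation}
Also $u\in H^{-s}$ for all $s>d/2-1$, because $\|u_n\|_2^2\leq\sigma_n+K_0$. By \eqref{shell} with $\alpha=2$,
\begin{equation}\label{Lip}
|\partial_w\wh\rho_n(k)|\lesssim(1+K_0)^{1/2}\|w\|_{H^1}\qquad\text{uniformly in }n,\ k\text{ and }w\in E\,.
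\end{equation}

For $w\in E$ and $j$ large, \eqref{expansion} gives $\partial_w^2h_j^I=\int W_j|w|^2+2Q(\Real\bar u_jw)$. The left-hand side converges along $\J$ by Proposition \ref{prop_cond}. The last term converges since $u\in H^{-\beta/2}$. Taking $w=1$, $1+e_k$ and $1+\ii e_k$, we see that each $\wh W_j(k)$ converges along $\J$ to a limit $\wh W(k)$. Moreover,
\begin{equation}\label{Hess}
\partial_w(b,w)=\int W|w|^2+2Q(\Real\bar uw)\,.
\end{equation}
When $\wh V(k)\neq0$ we put $\wh\rho(k)=\wh W(k)/\wh V(k)$. This limit also satisfies \eqref{Lip}.

Fix $T\geq1$ and let
\[
\zeta=\min\bigl\{1,\ (T+1-K_0)_+,\ (T(R-|\M|)-1)_+\bigr\}\,.
\]
The sets $\{\zeta=1\}$ exhaust $\B$ as $T\to\infty$. Below, constants may depend on $T$, but not on $n$ or $k$. We write $|\nabla\psi|$ for the $H^{-1}$ norm of the gradient of $\psi$ along $E_n$. By \eqref{Lip}, on each fibre $\zeta$ is Lipschitz, has compact support in $D_\eta$, and satisfies $|\nabla\zeta|\leq C$. By \eqref{DLR}, we may integrate by parts on each fibre against Lipschitz functions supported in the support of $\zeta$.

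\step{Step 2: A second order integration by parts.}
Let $\psi$ be such a function, with $\psi$ and $|\nabla\psi|$ bounded. For $w\in E_n$, put $u_w=(u,Aw)$ and $b_w=(b,w)$. We apply \eqref{IBP} on a fibre with $G=\psi^2(u_w+b_w)$ and rearrange:
\begin{equation}\label{Bochner}
\begin{split}
\int\psi^2\bigl[u_w^2-(w,Aw)-\partial_wb_w\bigr]d\mu^\eta&=\int\bigl[\psi^2b_w^2+2\psi(u_w+b_w)\partial_w\psi\bigr]d\mu^\eta\\
&\geq\int\bigl[\tfrac12\psi^2b_w^2-2(\partial_w\psi)^2+2\psi u_w\partial_w\psi\bigr]d\mu^\eta\,.
\end{split}
\end{equation}
Let $a=1$, or $a(x)=1-\cos(2\pi k\cdot x+\vartheta)$ with $k\neq0$. Then $0\leq a\leq2$ and $\int a=1$. Let $\Gamma=(P_naP_n)^{1/2}$ and $v=A^{-1}b$. We sum \eqref{Bochner} over $w=A^{-1}\Gamma f$, where $f$ runs through a real orthonormal basis of $E_n$. We have
\[
\sum\bigl[u_w^2-(w,Aw)\bigr]=\int a\rho_n\,dx\,,\qquad\sum b_w^2=\|\Gamma v_n\|_2^2\,,\qquad\sum(\partial_w\psi)^2\leq2|\nabla\psi|^2\,.
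\]
By \eqref{shell}, $|\sum u_w\partial_w\psi|\leq\|au_n\|_{H^{-1}}|\nabla\psi|\leq C|\nabla\psi|$. The two terms of \eqref{Hess} contribute
\begin{gather*}
\Bigl|\sum\int W|w|^2\Bigr|=2\Bigl|\sum_{|l|,|l'|\leq n}\frac{\wh W(l'-l)\,\wh a(l-l')}{\lambda_l\lambda_{l'}}\Bigr|\leq C_1\bigl(|\wh W(0)|+|\wh W(k)|\bigr)\,,\\
\sum|Q(\Real\bar uw)|\lesssim\sum\|\bar uw\|_{H^{-\beta/2}}^2\lesssim\sum_j\lambda_j^{-2}\sum_l\langle l-j\rangle^{-\beta}|\wh u(l)|^2\leq C\,,
\end{gather*}
where $C_1=2\sum_l\lambda_l^{-2}$. In the second line we used $\Gamma^2\leq2$, \eqref{shell} and $\beta>1$. Since $\wh W(0)=\wh V(0)\M$ is bounded, integration in $\eta$ gives
\begin{equation}\label{key}
\int\psi^2\Bigl[\frac12\|\Gamma v_n\|_2^2-\int a\rho_n\,dx\Bigr]d\mu\leq\int\Bigl[\psi^2\bigl(C+C_1|\wh W(k)|\bigr)+C|\nabla\psi|^2\Bigr]d\mu\,.
\end{equation}
When $a=1$, the term $\wh W(k)$ is absent. Taking $a=1$ and $\psi=\zeta$, and letting $n\to\infty$, we obtain
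\begin{equation}\label{vL2}
\int\zeta^2\|v\|_2^2\,d\mu\leq C\,.
\end{equation}

\step{Step 3: A bound on $W_n$.}
Consider $k\neq0$ with $0<4C_1|\wh V(k)|\leq1/2$. For $T'\geq1$, put
\[
\zeta_1=\min\{\zeta,(T'-|\wh\rho(k)|)_+\}\,,\qquad X=\int\cos(2\pi k\cdot x+\vartheta)\rho_n\,dx\,,\qquad Y=\zeta_1^2X_+\,.
\]
For fixed $n$, the function $Y$ is bounded. We apply \eqref{key} with $\psi=\zeta_1^3X_+$. By \eqref{Lip}, $|\nabla\psi|\leq C(1+Y)$ uniformly in $T'$. Since $-\int a\rho_n\,dx=X-\M_n$, we get
\[
\int Y^3\,d\mu\leq C_1|\wh V(k)|\int Y^2\zeta_1^2|\wh\rho(k)|\,d\mu+C\int(1+Y^2)\,d\mu\,.
\]
H\"older's inequality gives $\|Y\|_{L^3(\mu)}\leq C_1|\wh V(k)|\,\|\zeta_1^2\wh\rho(k)\|_{L^3(\mu)}+C$. Summing over $\vartheta\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, we find
\[
\|\zeta_1^2\wh\rho_n(k)\|_{L^3(\mu)}\leq\tfrac12\|\zeta_1^2\wh\rho(k)\|_{L^3(\mu)}+C\,.
\]
The norm on the right is finite, so Fatou's lemma along $\J$ bounds it by $2C$. Letting $T'\to\infty$, we get $\|\zeta^2\wh\rho_n(k)\|_{L^3(\mu)}\leq2C$.

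Thus $\sup_n\int\zeta^4|\wh W_n(k)|^2d\mu\lesssim\langle k\rangle^{-2\beta}$ for all but finitely many $k$. Fix $0<s<\beta-d/2$. Since $T$ is arbitrary, $W_n\to W$ in $H^s$ in $\mu$-measure along $\J$. After thinning $\J$, we have
\[
K_1:=\sup_{n\in\J}\|W_n\|_{H^s}<\infty\qquad\mu\text{-almost everywhere}\,.
\]
If $d=2$, then \eqref{product} gives $\|b_n\|_{H^{-1}}\lesssim K_1\|u\|_{H^{-s/2}}$ for $n\in\J$, and (c) follows.

\step{Step 4: Conclusion when $d=3$.}
We replace $\zeta$ by $\min\{\zeta,(T+1-K_1)_+\}$. By \eqref{Lip} and $s<\beta-3/2$, we still have $|\nabla\zeta|\leq C$. The bound \eqref{vL2} remains true.

Let $n\in\J$, $|j|\leq n$ and $e\in\{e_j,\ii e_j\}$. Consider the vector field $w=A^{-1}P_n(W_ne)$ and the function $S=(b_n,e)$. Then $(w,Au)=S$ and $(w,b)=(W_nv_n,e)$. Integration by parts gives
\[
\int\Div(\zeta^2Sw)\,d\mu=\int\zeta^2S\,\bigl[S-(W_nv_n,e)\bigr]\,d\mu\,.
\]
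All terms are integrable by \eqref{vL2}. By Young's inequality,
\begin{equation}\label{Stein}
\int\zeta^2S^2\,d\mu\lesssim\int\zeta^2(W_nv_n,e)^2\,d\mu+\int_{\{\zeta>0\}}\bigl[(\Div w)^2+\|w\|_{H^1}^2+|\partial_wS|\bigr]\,d\mu\,.
\end{equation}
A direct computation shows that
\[
\Div w=2(u,e)\sum_{|l|\leq n}\frac{\wh V(j-l)}{\lambda_l}\,,\qquad\partial_wS=\|w\|_{H^1}^2+2Q(\Real\bar u_ne,\Real\bar u_nw)\,.
\]

We claim that the bracket in \eqref{Stein}, multiplied by $\lambda_j^{-1}$ and summed over $j$ and $e$, is bounded on $\{\zeta>0\}$. First, $|\Div w|\lesssim|\wh u(j)|$, which contributes $C\|u\|_{H^{-1}}^2$. Next,
\[
\sum_j\lambda_j^{-1}\|w\|_{H^1}^2\leq\sum_k|\wh W_n(k)|^2\sum_j\lambda_j^{-1}\lambda_{j+k}^{-1}\lesssim\|W_n\|_2^2\,.
\]
Finally, fix $0<4\eps<\beta-3/2$. By \eqref{product},
\[
\|\bar u_nw\|_{H^{-\beta/2}}\lesssim\|u\|_{H^{-1/2-\eps}}\|w\|_{H^{5/4-\eps}}\lesssim\|W_ne_j\|_{H^{-3/4-\eps}}\,.
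\]
Therefore
\begin{align*}
\sum_j\lambda_j^{-1}|Q(\Real\bar u_ne,\Real\bar u_nw)|&\lesssim\sum_j\lambda_j^{-5/4}\|\bar u_ne_j\|^2_{H^{-\beta/2}}+\sum_j\lambda_j^{-3/4}\|W_ne_j\|^2_{H^{-3/4-\eps}}\\
&\lesssim\sum_l\langle l\rangle^{1/2-\beta}|\wh u(l)|^2+\|W_n\|_2^2\,.
\end{align*}
This is bounded by \eqref{shell}, because $\beta-1/2>1$. The claim follows.

Summing \eqref{Stein} with the weights $\lambda_j^{-t}$, we obtain for each $t\geq1$
\[
\int\zeta^2\|b_n\|_{H^{-t}}^2\,d\mu\lesssim1+\int\zeta^2\|W_nv_n\|_{H^{-t}}^2\,d\mu\,.
\]
By \eqref{product}, $\|W_nv_n\|_{H^{-t}}\lesssim K_1\|v\|_{H^{3/2-t}}$ for $t\in\{1,3/2\}$. The case $t=3/2$, together with \eqref{vL2} and Fatou's lemma, gives $\int\zeta^2\|v\|^2_{H^{1/2}}d\mu<\infty$. The case $t=1$ then gives $\int\zeta^2\|b\|_{H^{-1}}^2d\mu<\infty$. Since $T$ is arbitrary, (c) holds.\qed

\section{Singular weak local KMS states. Proof of Theorem \ref{thm_weak} (ii)}\label{sec_sing}

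In this section $\wh V=\kappa\langle k\rangle^{-\beta}$ is as in Theorem \ref{thm_weak} (ii). For $f\in E$ we write $N(f)=(V*|f|^2)f$.

\begin{lemma}\label{lem_phi}
There is $\phi\in L^2\setminus H^1$ such that each Fourier coefficient of $N(\phi_n)$ converges to the corresponding coefficient of $A\phi$.
\end{lemma}

\begin{proof}
For $\Theta\in E$ with $\wh\Theta\geq0$, put
\[
\mathcal I(\Theta)=\kappa^{-1}\int N(\Theta)\,dx=\sum_k\langle k\rangle^{-\beta}\,\wh{|\Theta|^2}(k)\,\wh\Theta(-k)\,.
\]
This is nonnegative and nondecreasing in each coefficient of $\Theta$. Given $L\in\N$, it can be made arbitrarily large with $\|\Theta\|_2\leq2$ and $\wh\Theta$ supported in $L\Z^d\setminus\{0\}$. To see this, let $S_M=\{k\in L\Z^d:0<|k|\leq M\}$ and $\Theta=\Theta'+\Theta''$. Here $\wh{\Theta'}$ and $\wh{\Theta''}$ are the $\ell^2$-normalizations of $\langle k\rangle^{-\beta}\one_{S_M}$ and $\one_{S_{M'}}$. For $M'$ large, $\wh{|\Theta''|^2}\geq1/2$ on $S_M$. Hence
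\[
\mathcal I(\Theta)\geq\frac12\Bigl(\sum_{k\in S_M}\langle k\rangle^{-2\beta}\Bigr)^{1/2}\,,
\]
which diverges as $M\to\infty$ because $\beta\leq d/2$.

Let $\mathcal E_k(f)$ be the $k$-th coefficient of $N(f)-Af$. Choose $(k_j)$ so that every point of $\Z^d$ occurs for infinitely many odd $j$. We set $f_0=0$ and define $f_j=f_{j-1}+g_j$ inductively. Pick $n_j>n_{j-1}$ with $f_{j-1}\in E_{n_j}$ and $|k_j|\leq n_j$, and let $L=10n_j$. Pick $0<\eps_j\leq2^{-j}$ with $3|\kappa|\,\|\wh f_{j-1}\|_{\ell^1}\eps_j^2\leq2^{-j}$.
\begin{itemize}
\item If $j$ is even, let $g_j=\eps_je_l$ with $|l|\geq\max(L,1/\eps_j)$.
\item If $j$ is odd, let $g_j=z\,e_{k_j}\Theta$, where $\Theta$ is as above and $z\in\mathbb C$ solves $\kappa|z|^2z\,\mathcal I(\Theta)=-\mathcal E_{k_j}(f_{j-1})$. We take $\mathcal I(\Theta)$ so large that $\|g_j\|_2\leq\eps_j$.
\end{itemize}
The $g_j$ have disjoint spectra, so $\phi=\sum_jg_j$ lies in $L^2$. The even steps ensure that $\phi\notin H^1$.

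Let $n_j\leq n\leq n_{j+1}$ and $|k|\leq n_j$. Then $\phi_n=f_{j-1}+P_ng_j$, and we expand $\mathcal E_k(\phi_n)$ in powers of $P_ng_j$. The linear terms have frequencies of size at least $7n_j$ and do not contribute. The quadratic terms contribute at most $2^{-j}$. The cubic term contributes only if $j$ is odd and $k=k_j$. In that case, by monotonicity of $\mathcal I$, it equals $-t\,\mathcal E_k(f_{j-1})$ for some $t\in[0,1]$, with $t=1$ when $n=n_{j+1}$. Thus
\[
|\mathcal E_k(\phi_n)|\leq|\mathcal E_k(f_{j-1})|+2^{-j}\,,\qquad|\mathcal E_{k_j}(f_j)|\leq2^{-j}\quad(j\text{ odd})\,.
\]
For odd $j$ it follows that $|\mathcal E_{k_j}(\phi_n)|\leq2^{1-j}$ for all $n\geq n_{j+1}$. Hence $\mathcal E_k(\phi_n)\to0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weak} (ii)]
Let $\phi$ be given by Lemma \ref{lem_phi}.

\step{Step 1: The translated interaction.}
For $Y\in E_n$, put
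\[
\tilde h_n(Y)=h_n^I(\phi_n+Y)-(N(\phi_n),Y)-\tilde c_n\,,
\]
where $\tilde c_n$ makes the $\gamma_n$-mean vanish. Up to a constant,
\[
\tilde h_n(Y)=h^I_n(Y)+\tfrac12Q(|\phi_n|^2,\rho_n(Y))+(b_n(Y),\phi_n)+Q(\Real\bar\phi_nY)\,.
\]
Each term converges in $L^2(\mu_0)$, as we now check using Lemma \ref{lem_Wick}. By translation invariance, the Fourier coefficients of $\rho_n$ are mutually orthogonal, and so are those of $b_n$. In the Fourier expansions of the second and third terms, each summand converges. The squared norms of the summands are dominated by the summable sequences $C\langle k\rangle^{-2\beta}s_k$ and $C|\wh\phi(k)|^2$. For the last term, \eqref{sums} shows that $\bar\phi_nY_n$ converges in $L^2(\mu_0;H^{-\beta/2})$. It therefore converges in $L^4(\mu_0;H^{-\beta/2})$ by Lemma \ref{lem_Gauss} (i).

So $\tilde h_n\to\tilde h$ in $L^2(\mu_0)$ and $\nabla\tilde h_n\to\nabla\tilde h$ in $L^2(\mu_0;H^{-1})$. By Lemma \ref{lem_phi},
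\begin{equation}\label{anomaly}
b_n(\phi+Y)\longrightarrow A\phi+\nabla\tilde h(Y)\qquad\text{coefficientwise, in $\mu_0$-measure}\,.
\end{equation}

\step{Step 2: Integrability.}
We show that $\one_{\B}(\phi+Y)\,\ee^{\tilde h(Y)}\in L^2(\mu_0)$. By \eqref{V}, we can choose $\alpha<1$ and $a$ with
\[
d/2-\beta<a<\min(\alpha,2\alpha-d/2)\,.
\]
Let $\delta=0$ if $d=1$, let $\delta>0$ be small if $d=2$, and let $\delta=2/3$ if $d=3$. The Fourier coefficients of $\rho_n(\phi+Y)$ are uniformly bounded in $L^2(\mu_0)$. Hence there is $C_0$, independent of $n$, such that the set $\mathcal K\subset E_n$ defined by
\[
|\tilde h_n(Y)|+\|\nabla\tilde h_n(Y)\|_{H^{-1}}+\|W_n(\phi+Y)\|_{H^{-a}}+|\M_n(\phi+Y)|+\|\phi_n+Y\|_{H^{-\delta}}\leq C_0
\]
satisfies $\gamma_n(\mathcal K)\geq1/2$.

Let $Y\in\mathcal K$, $t\geq1$ and $\Theta\in E_n$, with $\|\Theta\|_{H^1}\leq t$ and $\M_n(\phi+Y+\Theta)<R$. Expanding the mass gives
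\[
\|\Theta\|_2^2\lesssim1+\|\Theta\|_{H^\delta}\leq1+\|\Theta\|_2^{1-\delta}t^\delta\,.
\]
So $\|\Theta\|_2\lesssim t^\delta$, and by interpolation $\|\Theta\|_{H^\alpha}^2\lesssim t^{2-c}$ for some $c\in(0,1)$. By \eqref{expansion} and \eqref{product},
\[
\tilde h_n(Y+\Theta)\leq Ct+C\|\Theta\|_{H^\alpha}^2+\tfrac14Q\bigl(2\Real(\overline{(\phi_n+Y)}\,\Theta)+|\Theta|^2\bigr)\,.
\]
If $\kappa<0$, the last term is nonpositive. Otherwise $d\leq2$. Since $2\alpha>d-\beta$ and $\delta$ is small, \eqref{product} then bounds this term by
\[
C\|\Theta\|_{H^\alpha}^2+C\|\Theta\|_{H^{\alpha/2}}^4\lesssim t^{2-c}+t^{2\alpha+4\delta}\,.
\]
In all cases $\tilde h_n(Y+\Theta)\leq Ct^{2-c'}$ with $c'>0$. Lemma \ref{lem_Gauss} (iii) gives
\[
\gamma_n\bigl(\tilde h_n>Ct^{2-c'},\ \M_n(\phi+\cdot)<R\bigr)\leq\ee^{-t^2/2}\,,
\]
uniformly in $n$. The claim follows by Fatou's lemma.

\step{Step 3: The singular state.}
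Let $\mu$ be the law of $u=\phi+Y$, where $Y$ has a law proportional to $\one_{\B}(\phi+Y)\ee^{\tilde h(Y)}d\mu_0$. This is well defined by Step 2 and Lemma \ref{lem_mass}. Since $\phi\notin H^1$, the Cameron--Martin theorem gives $\mu\perp\mu_0$. By \eqref{anomaly}, condition (a) holds with $b=A\phi+\nabla\tilde h(Y)$. The coefficients of $b$ are $\mu$-integrable by Step 2. The conditional density on $D_\eta$ has logarithmic gradient
\[
P_n\bigl(\nabla\tilde h(Y)-AY\bigr)=P_n(b-Au)\,.
\]
By Remark \ref{rem_converse}, $\mu$ is a weak local KMS state.
\end{proof}

\section{Existence of local KMS states. Proofs of Theorems \ref{thm_exist} and \ref{thm_Coulomb}}\label{sec_exist}

\subsection{Tilting by a chemical potential}
Let $d=2,3$ and $\tau\geq0$. Let $\mu_\tau$ and $\gamma_n^\tau$ be the Gaussian measures obtained from $\mu_0$ and $\gamma_n$ by replacing $\lambda_k$ with $\lambda_k+\tau$. Their Cameron--Martin norm is given by $\|\Theta\|_\tau^2=\|\Theta\|_{H^1}^2+\tau\|\Theta\|_2^2$. Computing mode by mode, we find
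\begin{equation}\label{tilt}
d\mu_0=\ee^{\Lambda(\tau)+\tau\M/2}\,d\mu_\tau\,,\qquad\Lambda(\tau)=\sum_k\Bigl[\frac\tau{\lambda_k}-\log\Bigl(1+\frac\tau{\lambda_k}\Bigr)\Bigr]\,.
\end{equation}
The terms of this sum are nonnegative, and the analogous formula holds on $E_n$. Put $c_k^\tau=2/(\lambda_k+\tau)$. The tilt lowers the mean of $\M$ by
\[
M=M(\tau):=\sum_k(c_k^0-c_k^\tau)=2\Lambda'(\tau)\,.
\]
As $\tau\to\infty$, we have $M\to\infty$ and $M/\tau\to0$.

\begin{lemma}\label{lem_trial}
Let $\Theta\in H^1$ with $\|\Theta\|_2^2=M$, and let $\nu$ be the law of $\Theta+Y$, where $Y\sim\mu_\tau$. For large $\tau$,
\begin{equation}\label{trial}
\log z_R\geq\E_\nu h^I+\Lambda(\tau)-\tfrac12\tau M-\tfrac12\|\Theta\|_{H^1}^2-C\,.
\end{equation}
For the Hartree interaction with $\wh V\geq0$,
\begin{equation}\label{mean}
\E_\nu h^I\geq\frac14\sum_{k\neq0}\wh V(k)\bigl|\wh{|\Theta|^2}(k)\bigr|^2-CM\,.
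\end{equation}
The constants do not depend on $\tau$ or $\Theta$.
\end{lemma}

\begin{proof}
Under $\nu$, the mass $\M$ has mean zero and variance at most $\sum_k(c_k^\tau)^2+4M/\tau$. Hence $\nu(\B)\to1$. The measures $\nu$ and $\mu_0$ are equivalent, and $z_R=\E_\nu[\one_{\B}\ee^\Phi]$ with
\[
\Phi=h^I+\Lambda(\tau)+\tfrac\tau2\M-\tfrac12\|\Theta\|_\tau^2-(Y,(A+\tau)\Theta)\,.
\]
This is a polynomial random variable in $Y$. By Lemma \ref{lem_Gauss} (i), $\nu(\Phi\geq\E_\nu\Phi)\geq c>0$ with $c$ independent of $\tau$. So $z_R\geq\frac c2\exp(\E_\nu\Phi)$ for large $\tau$, which is \eqref{trial}.

For $k\neq0$, the parts of $\wh\rho_n(k)$ of degree $0$, $1$ and $2$ in $Y$ are orthogonal. We drop the part of degree $1$ and use \eqref{rho}. This gives
\[
\E_\nu|\wh\rho_n(k)|^2-\E_{\mu_0}|\wh\rho_n(k)|^2\geq\bigl|\wh{|\Theta_n|^2}(k)\bigr|^2-\sum_l(c_l^0-c_l^\tau)(c^0_{l+k}+c^0_{l-k})\,.
\]
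We multiply by $\wh V(k)$ and sum. By \eqref{sums}, the last term contributes at most $CM$. The mode $k=0$ costs at most a constant. Letting $n\to\infty$ gives \eqref{mean}.
\end{proof}

Now let $d=3$. The kernel of $(A+\tau)^{-1}$ is
\[
\mathcal G_\tau(x)=\sum_{j\in\Z^3}\frac{\ee^{-\sqrt{1+\tau}\,|x+j|}}{4\pi|x+j|}\,.
\]
The function $\mathcal G_0(x)-\frac1{4\pi|x|}$ extends continuously to $[-\frac12,\frac12]^3$. Let $g_0$ be its value at the origin. Since $M=2(\mathcal G_0-\mathcal G_\tau)(0)$, we have as $\tau\to\infty$
\begin{equation}\label{asympt}
M=\frac{\sqrt\tau}{2\pi}+2g_0+o(1)\,,\qquad\Lambda(\tau)=\frac{\tau^{3/2}}{6\pi}+g_0\tau+o(\tau)\,.
\end{equation}

\subsection{Normalizability below the threshold}

\begin{lemma}\label{lem_GN}
For each $\eps>0$ there is $C_\eps$ such that all $\Theta\in H^1(\T^3)$ satisfy
\[
\bigl\||\Theta|^2\bigr\|_{H^{-1}}^2\leq(1+\eps)C_*\|\Theta\|_2^3\|\nabla\Theta\|_2+C_\eps\|\Theta\|_2^4\,.
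\]
\end{lemma}

\begin{proof}
Choose $\xi\in\mathscr C_c^\infty((-\frac12,\frac12)^3)$ with $0\leq\xi\leq1$, and $r\in(0,\frac12)$, such that $\int\xi^2(z)\xi^2(z+x)\,dz\geq(1+\eps)^{-1}$ for $|x|\leq r$. Let $\Psi(x)=\int_{\T^3}|\Theta(z+x)|^2|\Theta(z)|^2dz$. The left-hand side of the claim equals
\[
\int_{\T^3}\mathcal G_0\Psi\,dx\leq\int_{|x|\leq r}\frac{\Psi(x)}{4\pi|x|}\,dx+C_\eps\|\Theta\|_2^4\leq(1+\eps)\int_{\T^3}\mathcal D\bigl(\xi\,\Theta(\cdot+z)\bigr)\,dz+C_\eps\|\Theta\|_2^4\,.
\]
We conclude by \eqref{GN}, since $\|\nabla(\xi\Theta(\cdot+z))\|_2\leq\|\nabla\Theta\|_2+C_\eps\|\Theta\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Coulomb} when $\kappa<\kappa_*$]
Let $H_n$ and $W_n$ be the truncated interaction and potential associated with the symbol $\lambda_k^{-1}\one_{k\neq0}$. On $\{|\M_n|<R\}$ we have $h_n^I\leq\kappa H_n+\kappa R^2/4$.

By Lemma \ref{lem_Wick}, under $\gamma_n^\tau$ the function $H_n$ has nonpositive mean and bounded variance, and $\E\|W_n\|_2^2\leq C$. Moreover $\E\|A^{-3/8}Y\|_4^4\lesssim(\sum_k\lambda_k^{-7/4})^2<\infty$. Together with Lemma \ref{lem_Gauss} (ii), this gives $C_0$, independent of $n$ and $\tau$, such that
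\[
\mathcal K=\Bigl\{Y\in E_n:\max\bigl(H_n(Y),\ \|(A+\tau)^{-1/2}\nabla H_n(Y)\|_2,\ \|W_n(Y)\|_2,\ \|A^{-3/8}Y\|_4\bigr)\leq C_0\Bigr\}
\]
satisfies $\gamma_n^\tau(\mathcal K)\geq1/2$.

Put $\ell=\tau^{3/2}/(6\pi)$. Let $Y\in\mathcal K$ and $\Theta\in E_n$ with $\|\Theta\|_\tau^2\leq4\ell$. We bound $H_n(Y+\Theta)$ as $\tau\to\infty$, uniformly in $n$, $Y$ and $\Theta$. First,
\[
\|\Theta\|_4^2\lesssim\|\Theta\|_{H^{3/4}}^2\leq4\tau^{-1/4}\ell=o(\ell)\,,\qquad\|\Theta\|_2^4\leq16\ell^2/\tau^2=o(\ell)\,.
\]
So the first three terms on the right of \eqref{expansion} are at most $o(\ell)$. The fractional Leibniz rule and $H^{3/4}\subset L^4$ give $\|A^{3/8}(fg)\|_{4/3}\lesssim\|f\|_{H^{3/4}}\|g\|_{H^{3/4}}$. By duality,
\[
\|\bar Y\Theta\|_{H^{-1}}^2\lesssim\|A^{-3/8}Y\|_4^2\,\|\Theta\|^2_{H^{3/4}}=o(\ell)\,.
\]
Finally, the maximum of $s^3t$ on the circle $s^2+t^2=1$ is $3\sqrt3/16$. Therefore
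\[
\|\Theta\|_2^3\|\nabla\Theta\|_2\leq\frac{3\sqrt3}{16}\,\tau^{-3/2}(4\ell)^2=\frac{\sqrt3}{2\pi}\,\ell\,.
\]
With Lemma \ref{lem_GN}, we obtain
\[
H_n(Y+\Theta)\leq\frac{\sqrt3\,C_*}{8\pi}\,\ell+o(\ell)=\frac\ell{\kappa_*}+o(\ell)\,.
\]

Fix $\kappa'\in(\kappa,\kappa_*)$. For large $\tau$, Lemma \ref{lem_Gauss} (iii) now gives $\gamma_n^\tau(H_n>\ell/\kappa')\leq\ee^{-2\ell}$. By \eqref{tilt} and \eqref{asympt}, we have $d\gamma_n/d\gamma_n^\tau\leq\ee^{\Lambda(\tau)+\tau R/2}=\ee^{\ell+o(\ell)}$ on $\{\M_n<R\}$. Hence
\[
\gamma_n\bigl(\kappa'H_n>\ell,\ \M_n<R\bigr)\leq\ee^{-\ell+o(\ell)}\qquad\text{as }\ell\to\infty\,,
\]
uniformly in $n$. Since $\kappa<\kappa'$, the integrals $\int_{\{|\M_n|<R\}}\ee^{h^I_n}d\gamma_n$ are bounded. Fatou's lemma gives $z_R<\infty$.
\end{proof}

\subsection{Non-normalizability at and above the threshold}
By scaling,
\begin{equation}\label{Pekar}
\sup\Bigl\{\frac\kappa4\mathcal D(\varphi)-\frac12\|\nabla\varphi\|_2^2:\ \varphi\in H^1(\R^3),\ \|\varphi\|_2=1\Bigr\}=\frac{\kappa^2C_*^2}{32}=\frac{2\pi^2}3\,\frac{\kappa^2}{\kappa_*^2}\,.
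\end{equation}
By Lieb's theorem \cite{Lie77}, the supremum is attained at a positive function $\varphi$. This ground state of the Choquard equation decays exponentially \cite{MVS13}. By elliptic regularity, so does $\nabla\varphi$.

\begin{proof}[Proof of Theorem \ref{thm_Coulomb} when $\kappa\geq\kappa_*$]
Multiply $M^2\varphi(Mx)$ by a fixed smooth cut-off, supported in $|x|\leq1/4$ and equal to $1$ near the origin. Normalize the result to obtain $\Theta$ with $\|\Theta\|_2^2=M$. These operations cause exponentially small errors. As $|\Theta|^2/M$ concentrates at the origin, the definition of $g_0$ gives
\[
\sum_{k\neq0}\lambda_k^{-1}\bigl|\wh{|\Theta|^2}(k)\bigr|^2=M^3\mathcal D(\varphi)+(g_0-1)M^2+o(M^2)\,.
\]
Also $\|\Theta\|_{H^1}^2=M^3\|\nabla\varphi\|_2^2+O(M)$. By \eqref{asympt}, $\sqrt\tau=2\pi(M-2g_0)+o(1)$ and
\[
\Lambda(\tau)-\frac{\tau M}2=-\frac{\tau^{3/2}}{12\pi}+o(\tau)=-\frac{2\pi^2}3M^3+4\pi^2g_0M^2+o(M^2)\,.
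\]
Lemma \ref{lem_trial} and \eqref{Pekar} now yield
\begin{equation}\label{lower}
\log z_R\geq\frac{2\pi^2}3\Bigl(\frac{\kappa^2}{\kappa_*^2}-1\Bigr)M^3+\Bigl(4\pi^2g_0-\frac\kappa4(1-g_0)\Bigr)M^2+o(M^2)\,.
\end{equation}
If $\kappa>\kappa_*$, we let $M\to\infty$ and obtain $z_R=\infty$.

For $\kappa=\kappa_*$, we show that the coefficient of $M^2$ is positive. The function $f=\pi^{-3/4}\ee^{-|x|^2/2}$ has $\|f\|_2=1$, $\|\nabla f\|_2^2=3/2$ and $4\pi\mathcal D(f)=\sqrt{2/\pi}$. Hence
\[
C_*\geq\frac1{2\pi\sqrt{3\pi}}\,,\qquad\kappa_*\leq16\pi^{5/2}\,.
\]
Next, the heat kernel of $\T^3$ on the diagonal satisfies
\[
p_t=\sum_k\ee^{-4\pi^2|k|^2t}=(4\pi t)^{-3/2}\sum_j\ee^{-|j|^2/(4t)}\geq\max\{1,(4\pi t)^{-3/2}\}\,.
\]
Put $t_0=1/(4\pi)$. The term $j=0$ of $\mathcal G_0$ contributes $-t_0$ to $g_0$. Therefore
\begin{align*}
g_0&=-t_0+\int_0^\infty\ee^{-t}\bigl(p_t-(4\pi t)^{-3/2}\bigr)\,dt\geq-t_0+\int_{t_0}^\infty\bigl(\ee^{-t}-(4\pi t)^{-3/2}\bigr)\,dt\\
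&=\ee^{-t_0}-3t_0\geq1-\frac1\pi\,.
\end{align*}
So the coefficient of $M^2$ in \eqref{lower} is at least $4\pi^2(1-\pi^{-1}-\pi^{-1/2})>0$. Again $z_R=\infty$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm_exist} and Corollary \ref{cor}]
We first recover two non-normalizability results of \cite{BS96,OSeT24,OOT20} in our setting. Fix $\varphi\in\mathscr C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$, and recall that $\Lambda\geq0$.

For the cubic NLS on $\T^2$ with $\kappa>0$, take $\Theta=\sqrt{M\tau}\,\varphi(\sqrt\tau\,\cdot)$ in Lemma \ref{lem_trial}. Wick's theorem gives
\[
\E_\nu h^I=\tfrac\kappa4\bigl(\|\Theta\|_4^4-2M^2\bigr)\gtrsim M^2\tau\,.
\]
The negative terms in \eqref{trial} are $O(M\tau)$, so $z_R=\infty$.

For $d=3$ and $\wh V=\kappa\langle k\rangle^{-\beta}$ with $\kappa>0$ and $1<\beta<2$, take $\Theta=M^2\varphi(M\,\cdot)$. Then $|\wh{|\Theta|^2}(k)|\geq M/2$ for $|k|\leq cM$, and \eqref{mean} gives $\E_\nu h^I\gtrsim M^{5-\beta}$. The negative terms in \eqref{trial} are $O(M^3)$, so $z_R=\infty$.

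By Theorem \ref{thm_main}, every local KMS state is locally Gibbs. The converse is Proposition \ref{prop_converse}, except for the cubic NLS on $\T^2$. In that case $z_R=\infty$, so a locally Gibbs probability measure vanishes on $\B$ and the converse is trivial. This proves Theorem \ref{thm_exist}.

For Corollary \ref{cor}, it remains to quote the known cases. For the NLS on $\T$, one has $z_R<\infty$ if $r=3$ \cite{Bou94} and $z_R=\infty$ if $r>5$ \cite{LRS88}. If $r=5$, then $z_R<\infty$ exactly when $R$ is at most the mass $\sqrt3\,\pi/2$ of the ground state on $\R$; see \cite[Theorems 1.1 and 1.4, Remark 1.2]{OST22}. For the Hartree equation, $z_R<\infty$ if $d=1$, if $d=2$ and $\beta>0$, and if $d=3$ and $\beta>2$ \cite{Bou94,Bou97}; see also \cite[Appendix B]{ARS24}. The remaining case $d=3$, $\beta=2$ is Theorem \ref{thm_Coulomb}.
\end{proof}

\appendix
\section{Gaussian estimates and Wick ordering}\label{app}

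The following facts are standard; see \cite{Jan97,Bog98,Bor75}.

\begin{lemma}\label{lem_Gauss}
Let $\gamma$ be a centred Gaussian measure with Cameron--Martin unit ball $B$. Let $F$ be a polynomial of degree at most $m$, or a limit in probability of such polynomials.
\begin{itemize}
\item[(i)] The norms $\|F\|_{L^p(\gamma)}$, $1\leq p<\infty$, are equivalent, with constants depending only on $m$ and the exponents. This also holds for Hilbert space valued $F$. For such variables, convergence in probability implies convergence in $L^p$. If $F$ is real, then $\gamma(F\geq\E F)\geq c_m>0$.
\item[(ii)] $\E\sup_{w\in B}|\partial_wF|^2\leq m\Var F$.
\item[(iii)] If $\mathcal K$ is closed and $\gamma(\mathcal K)\geq1/2$, then $\gamma(\mathcal K+tB)\geq1-\ee^{-t^2/2}$ for all $t\geq0$.
\end{itemize}
\end{lemma}
The last claim in (i) follows from the first. Indeed, for centred $F$ we have $\|F\|_{L^1}=2\E F_+\leq2\|F\|_{L^2}\,\gamma(F\geq0)^{1/2}$.

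\begin{lemma}\label{lem_mass}
Let $\phi\in L^2$ and $R>0$. Then $\M_n(\phi+\cdot)$ converges $\mu_0$-almost surely, and $\mu_0(|\M(\phi+\cdot)|<R)>0$.
\end{lemma}
\begin{proof}
The $\M_n(\phi+\cdot)$ are partial sums of independent variables with summable means and variances, so they converge almost surely. For large $n$, the remainder has modulus less than $R/2$ with positive probability. It is independent of $\M_n(\phi+\cdot)$. The latter is continuous on $E_n$ and takes the value $0$, so it also has modulus less than $R/2$ with positive probability.
\end{proof}

\begin{lemma}\label{lem_Wick}
Assume \eqref{V}. Let $c_l^\tau=2/(\lambda_l+\tau)$ and $s_k=\sum_lc_l^0c_{l+k}^0$. Then
\begin{gather}
\sup_j\sum_l\langle l-j\rangle^{-\beta}c_l^0<\infty\,,\qquad\sum_k\langle k\rangle^{-2\beta}s_k<\infty\,,\label{sums}\\
\E_{\mu_\tau}\wh\rho_n(k)=0\,,\qquad\E_{\mu_\tau}|\wh\rho_n(k)|^2=\sum_{|l|,|l+k|\leq n}c_l^\tau c^\tau_{l+k}\leq s_k\qquad(k\neq0)\,.\label{rho}
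\end{gather}
The sequences $h_n^I$ and $\wh\rho_n(k)$ converge in $L^2(\mu_0)$, and $\sup_{n,j}\E_{\mu_0}|\wh b_n(j)|^2<\infty$. If $\wh V(0)=0$, the variance of $h_n^I$ under $\mu_\tau$ is bounded uniformly in $n$ and $\tau\geq0$.
\end{lemma}
\begin{proof}
The first bound in \eqref{sums} follows from H\"older's inequality, since $\beta+2>d$. For $d=1,2,3$ respectively, $s_k$ is bounded by a multiple of $\langle k\rangle^{-2}$, $\langle k\rangle^{-2}\log(1+\langle k\rangle)$ and $\langle k\rangle^{-1}$. This gives the second bound. Formula \eqref{rho} is Wick's theorem.

The mode $k=0$ contributes $\frac14\wh V(0)\M_n^2$ to $\frac14Q(\rho_n)$ and $\wh V(0)\M_nu_n$ to $b_n$. Since $\M_n$ converges in every $L^p(\mu_0)$, we may assume that $\wh V(0)=0$. Put $\omega_n(j)=\sum_{|l|\leq n}\wh V(j-l)c_l^\tau$, which is uniformly bounded by \eqref{sums}.

Under $\mu_\tau$, the centred variable $h_n^I-\E h_n^I$ has two Wick components. The quartic one has variance at most $C\sum_k\wh V(k)^2s_k^2$. The quadratic one is $\frac12\sum_{|j|\leq n}\omega_n(j)(|\wh u(j)|^2-c_j^\tau)$ and has variance at most $C\sum_j\lambda_j^{-2}$. Both sums are finite. Similarly, $\wh b_n(j)$ is the sum of $\omega_n(j)\wh u_n(j)$ and of a cubic Wick polynomial with variance at most $C\sum_k\wh V(k)^2s_k$. This proves the uniform bounds. The convergence statements follow by dominated convergence in the same sums.
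\end{proof}

\end{document}
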